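\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mi}{\mathit}
\newcommand{\Tr}{\mi{Tr}}
\newcommand{\TI}{\mi{Tr}^\infty}
\newcommand{\Div}{\mi{Div}}
\newcommand{\Inf}{\mi{Inf}}
\newcommand{\Sf}{\mi{Sf}}
\newcommand{\minD}{\mi{minD}}
\newcommand{\extT}{\mi{extT}}
\newcommand{\anT}{\mi{anT}}
\newcommand{\anI}{\mi{anI}}
\newcommand{\eanI}{\mi{eanI}}
\newcommand{\aenI}{\mi{aenI}}
\newcommand{\nF}{\mi{nF}}
\newcommand{\snF}{\mi{snF}}
\newcommand{\anF}{\mi{anF}}
\newcommand{\sanF}{\mi{sanF}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\Nil}{\mathbf{0}}
\newcommand{\pp}{\parallel}
\newcommand{\cgr}{\cong}
\newcommand{\CFFD}{\doteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}[1]{\xrightarrow{#1}}

\title{A Short Proof That There Are Forty\\ Linear-Time Congruences}
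\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Valmari showed that CFFD-equivalence implies precisely 40 congruences on
labelled transition systems, when the operators are action prefix, hiding,
relational renaming, and parallel composition.
His proof that there are no others passes through a long sequence of cases and
test constructions.
We give a short proof that rests on one construction.
It interleaves a word that a congruence fails to notice with a word that we
want to add to a system, and it is correct whenever a three-valued rank of the
first word stays at or below that of the second.
The same rank gives a uniform proof that the 40 equivalences are congruences.
We also check that they are distinct, and that 20 remain for finite systems.
\end{abstract}

\noindent\textbf{Keywords:} process algebra; congruence; failures; divergence;
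transducer.

\section{Introduction}

An equivalence between concurrent systems supports compositional reasoning
only if it is a congruence, so that a component may be exchanged for an
equivalent one inside a larger system.
Choosing a congruence is much easier when the list of candidates is known to
be complete.
Completeness is difficult to prove, because the proof has to handle a
congruence about which almost nothing is given.

Valmari~\cite{Val13}, building on~\cite{Val12a,Val12b}, proved such a result
for stuttering-insensitive linear time.
The strongest equivalence in this region is CFFD-equivalence, which compares
alphabets, stable failures, divergence traces, and infinite traces.
With respect to action prefix, hiding, relational renaming, and parallel
composition, it implies exactly 40 congruences.
The proof divides them into four regions and works upwards through each.
It brings systems into normal forms with a series of purpose-built contexts,
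and computes the semantics of each context exactly.
Several contexts need the system to be first combined with its
determinization.
Altogether there are some forty lemmas and theorems, and the verification that
the listed equivalences are congruences is left out.
The later paper~\cite{Val20} takes the classification further, to equivalences
that record initial stability.
We know of no essentially different proof of the theorem.

This paper gives a short proof, in the same generality: states, alphabets, and
branching may all be infinite.
Three ideas account for the saving.

First, we add one observation at a time.
Suppose that a congruence identifies $M$ with $N$.
To add an observation to a system $L$, it is enough to find a context $T$ such
that $T[N]$ has only observations of $L$, while $T[M]$ has the desired one.
Whatever else $T[M]$ does is irrelevant.
Internal choice then combines any number of such contexts.

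Second, a single observation lives on a single word $w$, and a difference
between $M$ and $N$ lives on a single word $u$.
So the context can be a path that interleaves $u$ with $w$, and no
determinization is needed.
Give a word rank $0$ if it is not a trace, $2$ if it is a divergence trace,
and $1$ otherwise.
The path is harmless as long as the rank in $N$ of what has been read does not
exceed the rank in $L$ of what has been written.
The cases of the classification become different ways of meeting this
inequality.

Third, we do not visit the 40 congruences separately.
We show that every nontrivial congruence is the intersection of those among
ten basic equivalences that it implies.
The number 40 is then a matter of counting.

The theorem and all the semantic sets in it are taken from~\cite{Val13}, and
Lemma~\ref{L:alphabet} is Theorem~1 of that paper with nearly the same proof.
The method of amplifying one unnoticed difference by a context is used
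throughout~\cite{Val13} and in Roscoe's structural results on models of
CSP~\cite{Ros09,Ros10}.
Ordering processes by internal choice is standard in CSP.
The view of contexts as transducers is that of Larsen and Xinxin~\cite{LaX90}.
Van Glabbeek~\cite{vGl10} uses a related device, the state operator, to
transport one property to another.
The congruence property of many of the equivalences is known; see, for
instance,~\cite{KaV92,Puh01,PuV99,VaT95}.
Our contribution is the interleaving construction of Lemma~\ref{L:schedule},
with its rank condition, and the reduction of the whole classification to it.
No result of the cited papers is assumed.

Section~\ref{S:def} fixes notation, and Section~\ref{S:forty} states the
theorem and does the counting.
Section~\ref{S:trans} introduces transducers and proves the congruence
property.
Sections~\ref{S:add} and~\ref{S:main} prove that there are no other
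congruences.
Section~\ref{S:conclusion} concludes.

\section{Basic Definitions}\label{S:def}

A \emph{labelled transition system} (LTS) $L$ has a set of states, an initial
state, an alphabet $\Sigma(L)$ of visible actions, and transitions
$s \tr{y} s'$ with $y \in \Sigma(L) \cup \{\tau\}$.
The invisible action $\tau$ belongs to no alphabet.
The operators are as follows.
\begin{description}
\item[Action prefix]
For $a \neq \tau$, the LTS $a.L$ has a new initial state with an
$a$-transition to the old one.
Its alphabet is $\Sigma(L) \cup \{a\}$.
\item[Hiding]
In $L \setminus A$, the actions in $A$ are removed from the alphabet and turned
into $\tau$ on transitions.
\item[Relational renaming]
Let $\Phi$ be a set of pairs of visible actions.
In $L\Phi$, each action $a$ in the domain of $\Phi$ is replaced by all $b$ with
$(a,b) \in \Phi$, both in the alphabet and on transitions.
Other labels are unchanged.
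\item[Parallel composition]
The states of $L \pp K$ are pairs of states, starting from the pair of initial
states, and the alphabet is $\Sigma(L) \cup \Sigma(K)$.
Actions in $\Sigma(L) \cap \Sigma(K)$ are performed jointly.
All other transitions are performed by one component alone.
\end{description}
A \emph{congruence} is an equivalence on LTSs that is respected by these
operators, in both arguments of $\pp$.
An equivalence \emph{implies} another if it is contained in it.
The \emph{dullest} congruence relates all LTSs.

We write $\Stop(A)$ for the LTS with alphabet $A$, one state, and no
transitions.
The \emph{internal choice} of a nonempty family of LTSs with a common alphabet,
written with $\sqcap$, is their disjoint union together with a new initial
state that has a $\tau$-transition to each old one.

Words may be finite or infinite.
Prefixes are always finite, and a finite word is a prefix of itself.
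An \emph{execution} is a path from the initial state, and its word is its
sequence of visible labels.
A state is \emph{stable} if it has no $\tau$-transition, and it \emph{refuses}
$A$ if it has no transition with a label in $A$.
The \emph{traces} $\Tr(L)$ are the finite words of executions, and the
\emph{infinite traces} $\Inf(L)$ are the infinite ones.
We put $\TI(L) = \Tr(L) \cup \Inf(L)$.
The \emph{divergence traces} $\Div(L)$ are the finite words of infinite
executions; we also call them \emph{divergent in $L$}.
The \emph{stable failures} $\Sf(L)$ are the pairs $(w,A)$ with
$A \subseteq \Sigma(L)$ such that $w$ leads to a stable state that refuses $A$.
By following $\tau$-transitions for as long as possible, we see that
\begin{equation}\label{E:Tr}
\Tr(L) \ =\ \Div(L) \cup \{ w \mid (w,\emptyset) \in \Sf(L) \}\,.
\end{equation}

The \emph{observations} of $L$ are its divergence traces, infinite traces, and
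stable failures.
Thus a finite word, taken as an observation, always means a divergence trace.
We write $K \le L$ if $\Sigma(K) = \Sigma(L)$ and every observation of $K$ is
one of $L$.
\emph{CFFD-equivalence} $K \CFFD L$ means that $K \le L$ and $L \le K$.
The observations of an internal choice are the union of those of its members.
In particular, $K \le L$ implies $K \sqcap L \CFFD L$.

Let $\extT(L)$ be the set of finite words over $\Sigma(L)$ that have a
divergent prefix, and let $\minD(L)$ be the set of its prefix-minimal members.
Given the alphabet, these two sets determine each other.
Eight more sets are cut out of $\Tr$, $\Inf$, and $\Sf$ by conditions on
divergence:
\begin{center}
\begin{tabular}{ll}
$\anT(L)$ & traces with no divergent prefix,\\
$\anI(L)$ & infinite traces with no divergent prefix,\\
$\eanI(L)$ & infinite traces with only finitely many divergent prefixes,\\
$\aenI(L)$ & infinite traces with infinitely many nondivergent prefixes,\\
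$\nF(L)$ & stable failures $(w,A)$ such that $w$ is not divergent,\\
$\snF(L)$ & members $(w,A)$ of $\nF(L)$ such that no $wa$ with $a \in A$ is
divergent,\\
$\anF(L)$ & stable failures $(w,A)$ such that $w$ has no divergent prefix,\\
$\sanF(L)$ & $\anF(L) \cap \snF(L)$.
\end{tabular}
\end{center}
Each condition depends only on $\Div(L)$.
Those for $\anT$, $\anI$, $\anF$, and $\sanF$ depend only on $\minD(L)$.

\section{The Forty Congruences}\label{S:forty}

In this section we state the theorem and prove its counting part.
Table~\ref{B:basic} defines ten \emph{basic equivalences} $\approx_X$.
We say that an equivalence \emph{keeps $X$} if it implies $\approx_X$.
An intersection of no basic equivalences means equality of alphabets.

\begin{table}[ht]
\centering
\caption{$L \approx_X L'$ means that $L$ and $L'$ agree on the alphabet and on
the listed sets}\label{B:basic}
\smallskip
\begin{tabular}{l|l@{\qquad\qquad}l|l}
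$X$ & sets & $X$ & sets\\
\hline
$\Tr$ & $\Tr$ & $\Sf$ & $\Sf$\\
$\Inf$ & $\Tr$, $\Inf$ & $\sanF$ & $\minD$, $\anT$, $\anI$, $\sanF$\\
$\minD$ & $\minD$, $\anT$, $\anI$ & $\anF$ & $\minD$, $\anT$, $\anI$, $\anF$\\
$\Div$ & $\Tr$, $\Div$, $\eanI$ & $\snF$ & $\Tr$, $\Div$, $\eanI$, $\snF$\\
$\aenI$ & $\Tr$, $\Div$, $\aenI$ & $\nF$ & $\Tr$, $\Div$, $\eanI$, $\nF$
\end{tabular}
\end{table}

\begin{theorem}[Valmari]\label{T:main}
Exactly 40 congruences are implied by $\CFFD$.
More precisely:
\begin{enumerate}
\item[(a)] Every intersection of basic equivalences is a congruence implied by
$\CFFD$.
\item[(b)] Every congruence implied by $\CFFD$, other than the dullest, is the
intersection of the basic equivalences that it implies.
\item[(c)] There are exactly 39 such intersections, namely the entries of
Table~\ref{B:all}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\caption{An entry is the intersection of the basic equivalences named by the
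base, one trace part, and one failure part of a row; a dash names
none}\label{B:all}
\smallskip
\begin{tabular}{l|l|l|c}
base & trace part & failure part & number\\
\hline
-- & --, $\Tr$, $\Inf$ & --, $\Sf$ & $3 \cdot 2$\\
$\minD$ & --, $\Tr$, $\Inf$ & --, $\sanF$, $\anF$, $\Sf$ & $3 \cdot 4$\\
$\Div$ & --, $\aenI$, $\Inf$ & --, $\sanF$, $\anF$, $\snF$,
$\{\anF,\snF\}$, $\nF$, $\Sf$ & $3 \cdot 7$
\end{tabular}
\end{table}

Apart from mentioning some sets that are determined by the others,
Table~\ref{B:all} is the list of~\cite{Val13}.
For example, the failures-divergences equivalence of CSP is the entry
$(\minD, \text{--}, \anF)$, and $\CFFD$ is $(\Div, \Inf, \Sf)$.

\begin{proof}[Proof of Theorem~\ref{T:main}(c)]
The following implications between basic equivalences are immediate from the
definitions.
All except $\Tr$, $\Inf$, and $\Sf$ imply $\minD$.
Each of $\aenI$, $\snF$, and $\nF$ implies $\Div$, and each of $\Div$ and
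$\Inf$ implies $\Tr$.
In the presence of $\minD$ we have $\Sf \Rightarrow \anF \Rightarrow \sanF$.
In the presence of $\Div$ we also have $\Inf \Rightarrow \aenI$,
$\Sf \Rightarrow \nF \Rightarrow \snF \Rightarrow \sanF$, and
$\nF \Rightarrow \anF$.
So an intersection is an entry of the first row if it does not keep $\minD$, of
the second if it keeps $\minD$ but not $\Div$, and of the third if it keeps
$\Div$.

To tell the entries apart, we use the alphabet $\{a\}$.
Let $\Nil = \Stop(\{a\})$, and let $\Omega$ and $R$ have one state with a
$\tau$-loop and an $a$-loop, respectively.
Each line below compares $N$ with $N \sqcap P$.
It gives the observations that $P$ adds to $N$, and all basic equivalences that
separate the two LTSs.
\begin{center}
\begin{tabular}{l|l|l|l}
$N$ & $P$ & added & separated by\\
\hline
$\Nil$ & $\Omega$ & $\eps$ & all except $\Tr$, $\Inf$, $\Sf$\\
$\Omega \sqcap a.\Nil$ & $a.\Omega$ & $a$ & $\Div$, $\aenI$, $\snF$, $\nF$\\
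\hline
$\Omega \sqcap \Nil$ & $a.\Omega$ & $a$ &
$\Tr$, $\Inf$, $\Div$, $\aenI$, $\snF$, $\nF$\\
$\sqcap_{n \ge 0}\,(a^n.\Nil \sqcap a^{2n}.\Omega)$ & $R$ & $a^\omega$ &
$\aenI$, $\Inf$\\
$\sqcap_{n \ge 0}\,(a^n.\Nil \sqcap a^n.\Omega)$ & $R$ & $a^\omega$ & $\Inf$\\
\hline
$a.\Nil$ & $\Nil$ & $(\eps,\{a\})$ & $\sanF$, $\anF$, $\snF$, $\nF$, $\Sf$\\
$a.\Omega$ & $\Nil$ & $(\eps,\{a\})$ & $\anF$, $\nF$, $\Sf$\\
$\Omega \sqcap a.a.\Nil$ & $a.\Nil$ & $(a,\{a\})$ & $\snF$, $\nF$, $\Sf$\\
$\Omega \sqcap a.a.\Omega$ & $a.\Nil$ & $(a,\{a\})$ & $\nF$, $\Sf$\\
$\Omega$ & $\Nil$ & $(\eps,\emptyset)$, $(\eps,\{a\})$ & $\Sf$
\end{tabular}
\end{center}
An intersection separates two LTSs if and only if one of its members does.
Hence the first two lines determine the row of an entry.
Within a row, the next three determine the trace part and the last five the
failure part.
\end{proof}

\section{Contexts as Transducers}\label{S:trans}

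In this section we put all the contexts that we need into a single form, and
use it to prove Theorem~\ref{T:main}(a).

A \emph{transducer} $T$ from an alphabet $\Gamma$ to an alphabet $\Sigma$ has
states, an initial state, and transitions labelled $x/y$, where
$x \in \Gamma \cup \{\tau\}$ and $y \in \Sigma \cup \{\tau\}$.
If $\Sigma(M) = \Gamma$, then $T[M]$ is the LTS with alphabet $\Sigma$ that
starts from the pair of initial states and has the transitions
\[
\begin{array}{ll}
(t,m) \tr{\tau} (t,m') & \text{if } m \tr{\tau} m',\\
(t,m) \tr{y} (t',m) & \text{if } t \tr{\tau/y} t',\\
(t,m) \tr{y} (t',m') & \text{if } t \tr{x/y} t' \text{ and } m \tr{x} m'
\text{ for some } x \in \Gamma.
\end{array}
\]
The \emph{copy} of an LTS $L$ in a transducer is $L$ with every label $y$
replaced by $\tau/y$.

\begin{lemma}\label{L:context}
Let $\cgr$ be a congruence, and let $M \cgr N$ have the same alphabet.
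Then $T[M] \cgr T[N]$ for every transducer $T$ from that alphabet.
Conversely, on LTSs $M$ with a fixed alphabet, each of $M \setminus A$,
$M\Phi$, $M \pp K$, and $K \pp M$ is isomorphic to $T[M]$ for a fixed $T$.
\end{lemma}
\begin{proof}
Regard $T$ as an LTS whose alphabet consists of all the labels $x/y$, including
$\tau/\tau$.
Rename each action $x$ of $M$ to all the labels $x/y$, and compose the result
in parallel with $T$.
Then hide the labels $x/\tau$ and rename each remaining $x/y$ to $y$.
This yields $T[M]$.

Hiding and renaming are one-state transducers.
For parallel composition, take $K$ and relabel $x$ as $x/x$ if
$x \in \Sigma(M)$, and as $\tau/x$ otherwise.
Then add an $x/x$-loop at every state for each
$x \in \Sigma(M) \setminus \Sigma(K)$.
\end{proof}

A \emph{run} of $T$ is a finite or infinite path from its initial state.
It \emph{reads} the word formed by the visible left halves of its labels, and
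\emph{writes} the word formed by the visible right halves.

\begin{lemma}\label{L:runs}
The behaviour of $T[M]$ is as follows.
\begin{enumerate}
\item[(a)] $w \in \TI(T[M])$ if and only if some run writes $w$ and reads a
member of $\TI(M)$.
If $w$ is finite, the run may be taken finite.
\item[(b)] A finite word $w$ is in $\Div(T[M])$ if and only if it is written by
a finite run that reads a member of $\Div(M)$, or by an infinite run that reads
a member of $\TI(M)$.
\item[(c)] $(w,A) \in \Sf(T[M])$ if and only if some finite run writes $w$,
reads some $u$, and ends in a state $t$ such that $t$ has no transition
$\tau/y$ with $y \in A \cup \{\tau\}$, and $(u,B) \in \Sf(M)$.
Here $B$ is the set of those $x \in \Gamma$ for which $t$ has a transition
$x/y$ with $y \in A \cup \{\tau\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
An execution of $T[M]$ splits into a run of $T$ and an execution of $M$ whose
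word the run reads.
Conversely, any such run and execution can be merged.
This gives (a).
The alternatives in (b) correspond to $T$ moving finitely or infinitely often.
Part (c) spells out when a state $(t,m)$ is stable and refuses $A$.
\end{proof}

The \emph{rank} of a finite word $w$ in $L$ is
\[
r_L(w) \ =\
\begin{cases}
0 & \text{if } w \notin \Tr(L),\\
1 & \text{if } w \in \Tr(L) \setminus \Div(L),\\
2 & \text{if } w \in \Div(L).
\end{cases}
\]
By Lemma~\ref{L:runs}(a) and (b),
\begin{equation}\label{E:rank}
r_M(u) \le r_{T[M]}(w) \quad
\text{whenever a finite run of $T$ reads $u$ and writes $w$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
By~(\ref{E:Tr}), $\CFFD$ implies every basic equivalence.
Equality of alphabets is a congruence, and intersections of congruences are
congruences.
So it suffices to show that each $\approx_X$ is respected by action prefix and,
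by Lemma~\ref{L:context}, by transducers.

Let $Y$ be any set in Table~\ref{B:basic}.
The members of $Y(a.L)$ whose word is empty depend only on $a$ and $\Sigma(L)$.
The others are obtained from those of $Y(L)$ by putting $a$ in front of the
word; if $a \notin \Sigma(L)$, then $a$ may also be added to a refused set.
This settles action prefix.

Now let $M \approx_X N$.
Agreement on $\Tr$, on $\Tr$ and $\Inf$, or on $\Sf$ passes to $T[M]$ and
$T[N]$ by Lemma~\ref{L:runs}.
For $\minD$ and $\Div$, let $w \in \Div(T[M])$, and take a run as in
Lemma~\ref{L:runs}(b) that reads $u$.
\begin{itemize}
\item
Suppose that $M \approx_{\minD} N$.
If $u$ has a prefix in $\Div(M)$, it has one in $\Div(N)$, so $w$ has one in
$\Div(T[N])$ by~(\ref{E:rank}).
Otherwise the run is infinite and $u \in \anT(M) \cup \anI(M) \subseteq
\TI(N)$, so $w \in \Div(T[N])$.
By symmetry, $T[M]$ and $T[N]$ agree on $\extT$, and hence on $\minD$.
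\item
Suppose that $M \approx_{\Div} N$.
If $u$ is finite or in $\eanI(M)$, the same run shows that $w \in \Div(T[N])$.
Otherwise $u$ has infinitely many prefixes in $\Div(N)$.
One of them is completed after all of $w$ has been written, so
$w \in \Div(T[N])$ by~(\ref{E:rank}).
By symmetry, $T[M]$ and $T[N]$ agree on $\Div$.
\end{itemize}

Each remaining set $Y$ listed for $X$ is defined by a condition on divergence,
and we have just shown that this condition is the same for $T[M]$ and $T[N]$.
Take a member of $Y(T[M])$ with word $w$, and a run as in
Lemma~\ref{L:runs}(a) or (c) that reads $u$.
Apply~(\ref{E:rank}) to the initial segments of the run and, in case (c), to
its one-step extensions.
If $u$ has a divergent prefix, then so has $w$.
If $u$ and $w$ are infinite, and infinitely many (or all but finitely many)
prefixes of $u$ are divergent, then the same holds for $w$.
In case (c), if $u$ is divergent, then so is $w$; and if some $ux$ with
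$x \in B$ is divergent, then so is $w$ or some $wa$ with $a \in A$.

It follows that $u$, or $(u,B)$, belongs to $Y(M)$.
The only exception is a finite $u$ with an infinite $w$; then $u \in \anT(M)$
if $Y = \anI$, and $u \in \Tr(M)$ if $Y$ is $\eanI$ or $\aenI$.
In every case the set in question is the same for $N$.
So the same run puts our member into $Y(T[N])$, and symmetry completes the
proof.
\end{proof}

\section{When an Observation Can Be Added}\label{S:add}

From now on, $\cgr$ is a congruence that is implied by $\CFFD$ and is not the
dullest.
In this section we develop the construction that adds observations to an LTS
without changing its $\cgr$-class.
We begin with alphabets, following~\cite{Val13}.

\begin{lemma}\label{L:alphabet}
If $M \cgr N$, then $\Sigma(M) = \Sigma(N)$.
\end{lemma}
\begin{proof}
Suppose that $a \in \Sigma(M) \setminus \Sigma(N)$, and let $c$ be a fresh
action.
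In $c.M \pp \Stop(\{c\})$ and $c.N \pp \Stop(\{c\})$, no transition can occur.
Hiding all their actions except $a$ gives
$\Stop(\{a\}) \cgr \Stop(\emptyset)$.
Renaming then gives $\Stop(A) \cgr \Stop(\emptyset)$ for every alphabet $A$.
Given any $L$, let $L^\circ$ be $L$ with $\tau$ replaced by a fresh visible
action $d$, and with alphabet $A = \Sigma(L) \cup \{d\}$.
Then
\[
L \CFFD (L^\circ \pp \Stop(\emptyset)) \setminus \{d\}
\cgr (L^\circ \pp \Stop(A)) \setminus \{d\}
\CFFD \Stop(\Sigma(L)) \cgr \Stop(\emptyset)\,.
\]
So $\cgr$ is the dullest congruence, contrary to our assumption.
\end{proof}

For each $X$ that $\cgr$ does not keep, fix once and for all an
\emph{$X$-pair}: two LTSs $M \cgr N$ with $M \not\approx_X N$.
We use it in whichever order is convenient.
Prefixing both LTSs with a fresh action retains their difference, so we may
assume that $r_M(\eps) = r_N(\eps) = 1$.

An observation is \emph{obtainable for $L$} if it is an observation of $T[M]$
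for one of these finitely many ordered pairs $(M,N)$ and some transducer $T$
with $T[N] \le L$.
The next lemma says that all obtainable observations can be added at once, and
that adding observations is enough for proving equivalence.

\begin{lemma}\label{L:absorb}
\begin{enumerate}
\item[(a)] For every $L$ there is a $K \cgr L$ with $L \le K$ that has all the
observations obtainable for $L$.
\item[(b)] If $L' \le K \cgr L$ and $L \le K' \cgr L'$, then $L \cgr L'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Binary internal choice respects $\cgr$.
Indeed, $L \sqcap M \CFFD U[c.M]$, where $c$ is fresh and the initial state of
the transducer $U$ has two transitions: $\tau/\tau$ to a copy of $L$, and
$c/\tau$ to a state with an $x/x$-loop for every $x \in \Sigma(M)$.

(a) Let $(M_1,N_1), \dots, (M_k,N_k)$ be the ordered pairs from which something
is obtainable.
For each observation obtainable from $(M_i,N_i)$, choose a transducer that
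yields it.
Join these transducers into one, $T_i$, by $\tau/\tau$-transitions from a new
initial state.
By Lemma~\ref{L:runs}, $T_i[M_i]$ has all those observations, and
$T_i[N_i] \le L$.
Hence
\[
K \ :=\ L \sqcap T_1[M_1] \sqcap \dots \sqcap T_k[M_k]
\ \cgr\ L \sqcap T_1[N_1] \sqcap \dots \sqcap T_k[N_k] \ \CFFD\ L\,.
\]

(b) We have $L \cgr K \CFFD K \sqcap L' \cgr L \sqcap L'$, and likewise
$L' \cgr L \sqcap L'$.
\end{proof}

Fix an LTS $L$ and one of the pairs $(M,N)$.
Let $u$ be a word over $\Sigma(M)$ and $w$ a word over $\Sigma(L)$.
A \emph{schedule} for $(u,w)$ is a sequence of labels that reads $u$ and writes
$w$, where each label either reads one letter ($x/\tau$) or writes one letter
($\tau/y$).
A pair $(u',w')$ of finite words is \emph{safe} if
\[
r_N(u') \ \le\ r_L(w')\,.
\]
A schedule is safe if each of its finite initial segments reads and writes a
safe pair.
By~(\ref{E:rank}), this is necessary for the schedule to be a run of a $T$ with
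$T[N] \le L$.
The following lemma is a converse, and it is the core of the proof.

\begin{lemma}\label{L:schedule}
Assume that $(u,w)$ has a safe schedule.
\begin{enumerate}
\item[(a)] If $u \in \TI(M) \setminus \TI(N)$, or if $u \in \Div(M)$ and $w$ is
finite, then $w$ is obtainable for $L$.
\item[(b)] Let $(u,B) \in \Sf(M) \setminus \Sf(N)$, let $w$ be finite, and let
$A \subseteq \Sigma(L)$.
Put $A_1 = \{ a \in A \mid wa \notin \Div(L) \}$.
Then $(w,A)$ is obtainable for $L$ if
\begin{enumerate}
\item[(b1)] $(ux,w)$ is safe for every $x \in B$, or
\item[(b2)] $u \notin \Div(N)$ and $(w,A_1) \in \Sf(L)$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
The transducer $T$ contains a copy of $L$, and a state $\bot$ whose only
transition is a $\tau/\tau$-loop.
To each safe pair we assign an \emph{exit} $e(u',w')$.
If $r_N(u') = r_L(w') = 1$, it is a state of the copy to which $w'$ leads in
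$L$.
Otherwise it is $\bot$.

Suppose that $T[N]$ enters $e(u',w')$ after $T$ has read $u'$ and written $w'$.
Then $1 \le r_N(u') \le r_L(w')$.
If the exit is $\bot$, then $r_L(w') = 2$, and the only resulting observation
is $w' \in \Div(L)$.
Otherwise $N$ cannot diverge and is never read again, so only observations of
$L$ result.
Thus exits are harmless.

Lay out the schedule as a path from the initial state $s_0$ of $T$.
If its first $i$ steps read $u_i$ and write $w_i$, give $s_i$ a
$\tau/\tau$-transition to $e(u_i,w_i)$:
\[
\begin{array}{ccccccc}
s_0 & \longrightarrow & s_1 & \longrightarrow & s_2 & \longrightarrow &
\cdots\\
\downarrow && \downarrow && \downarrow\\
e(u_0,w_0) && e(u_1,w_1) && e(u_2,w_2)
\end{array}
\]
While $T$ is on this path, $T[N]$ is never stable.
If $N$ diverges while $T$ is at $s_i$, then $w_i \in \Div(L)$ by safety.
The only other way to remain on the path forever is to follow the whole of an
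infinite schedule, which requires $u \in \TI(N)$.
But in every case of the lemma, either the schedule is finite or
$u \notin \TI(N)$.
Hence $T[N] \le L$.

(a) Apply Lemma~\ref{L:runs} to the run that follows the schedule.
If $w$ is infinite, then $w \in \Inf(T[M])$.
If $w$ is finite and $u$ is infinite or in $\Div(M)$, then $w \in \Div(T[M])$.
In the remaining case both words are finite and $r_N(u) = 0$.
Then the last exit is $\bot$, and again $w \in \Div(T[M])$.

(b) Add a $\tau/\tau$-transition from the end of the path to a new state $f$,
with the following transitions:
\[
\begin{array}{lll}
\text{under (b1):} & f \tr{x/\tau} e(ux,w) & \text{for } x \in B;\\[3pt]
\text{under (b2):} & f \tr{x/a} e(ux,wa) &
\text{for } x \in B \text{ and } a \in A \setminus A_1,\\
& f \tr{\tau/a} e(u,wa) & \text{for } a \notin A \text{ with } wa \in \Tr(L).
\end{array}
\]
These pairs are safe: the first by assumption, the second because
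$r_L(wa) = 2$, and the third because $r_N(u) \le 1$.
In $M$, the word $u$ leads to a stable state $m$ that refuses $B$.
Then $(f,m)$ is stable and refuses $A$, so $(w,A) \in \Sf(T[M])$.

It remains to see that $f$ gives $T[N]$ no observation outside $L$.
A divergence of $N$ at $f$ is covered by the safety of $(u,w)$.
Suppose that $(f,n)$ is reachable and $n$ is stable.
Since $(u,B) \notin \Sf(N)$, the state $n$ can perform some $x \in B$.
Under (b1), $(f,n)$ is therefore unstable.
Under (b2), it refuses only subsets of $A_1 \cup \{ a \mid wa \notin \Tr(L) \}$.
This set is refused by any stable state of $L$ that witnesses
$(w,A_1) \in \Sf(L)$.
\end{proof}

One schedule will serve for every finite $w$.
Write $w = vv'$, where $v$ is the longest prefix of $w$ in $\Div(L)$, or
$v = \eps$ if there is none.
Let $u = u'u''$ with $u'$ finite; if $u$ is finite, we always take $u' = u$.
The \emph{standard schedule} writes $v$, reads $u'$, writes $v'$, and reads
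$u''$.

\begin{lemma}\label{L:standard}
The standard schedule is safe if both of the following hold.
\begin{enumerate}
\item[(i)] Either $w$ has a prefix in $\Div(L)$, or $u$ has no prefix in
$\Div(N)$.
\item[(ii)] Either $w \in \Div(L)$; or $u' \notin \Tr(N)$; or $w \in \Tr(L)$
and no prefix of $u$ of length at least $|u'|$ is in $\Div(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first phase is safe because $r_N(\eps) = 1$ and $v \in \Tr(L)$.
The second is safe by (i).
During the last two phases, the three alternatives of (ii) give $r_L = 2$,
$r_N = 0$, and $r_N \le 1 \le r_L$, respectively.
\end{proof}

\section{When Two LTSs Agree on Everything That Is Kept}\label{S:main}

In this section we prove Theorem~\ref{T:main}(b).
By Lemma~\ref{L:alphabet}, $\cgr$ implies the intersection in question.
For the converse, let $L$ and $L'$ have the same alphabet and satisfy
$L \approx_X L'$ for every $X$ that $\cgr$ keeps.
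We have to show that $L \cgr L'$.
Neither the assumption nor the goal changes if $L$ or $L'$ is replaced by a
$\cgr$-equivalent LTS.

\subsection{Traces and divergence traces}

We first arrange that $L$ and $L'$ have the same traces and divergence traces.
If $\Div$ is kept, they already do.
Otherwise we use the next lemma.

\begin{lemma}\label{L:saturate}
If $\Div$ is not kept, then for every LTS $L$ there is a $K \cgr L$ such that
\begin{enumerate}
\item[(1)] $\Div(K) = \Tr(K) \cap \extT(K)$,
\item[(2)] if $\minD$ is not kept, then $\eps \in \Div(K)$, and
\item[(3)] if $\Tr$ is not kept, then $\extT(K) \subseteq \Tr(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each claim of obtainability below follows from Lemma~\ref{L:schedule}(a) with
the standard schedule, whose safety is given by Lemma~\ref{L:standard}.

Suppose that $\minD$ is not kept, and consider the $\minD$-pair.
If it differs on $\extT$, then some $u \in \Div(M)$ has no prefix in $\Div(N)$.
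Otherwise it differs on $\anT$ or $\anI$, and some
$u \in \TI(M) \setminus \TI(N)$ has no prefix in $\Div(N)$.
In both cases $w = \eps$ is obtainable.
By Lemma~\ref{L:absorb}(a), we may therefore assume that $\eps \in \Div(L)$
whenever $\minD$ is not kept.

Now take the $K$ that Lemma~\ref{L:absorb}(a) gives for $L$.
It satisfies (2).
Also $\extT(K) = \extT(L)$, because either $\minD$ is kept or both sets equal
$\Sigma(L)^*$.

If $\Tr$ is not kept, the $\Tr$-pair has a $u \in \Tr(M) \setminus \Tr(N)$.
Then every $w \in \extT(L)$ is obtainable.
So $\extT(K) \subseteq \Div(K)$, which gives (1) and (3).

If $\Tr$ is kept, then $\Tr(K) = \Tr(L)$, and the $\Div$-pair agrees on $\Tr$.
Either it has a $u \in \Div(M) \setminus \Div(N)$, or it agrees on $\Div$ and
has a $u \in \Inf(M) \setminus \Inf(N)$ with only finitely many prefixes in
$\Div(N)$.
In the latter case, choose $u'$ longer than all of these.
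In both cases every $w \in \Tr(L) \cap \extT(L)$ is obtainable, which
gives~(1).
\end{proof}

If $\Div$ is not kept, replace both $L$ and $L'$ according to
Lemma~\ref{L:saturate}.
They then agree on $\extT$ and $\anT$: either $\minD$ is kept, or by (2) these
sets are $\Sigma(L)^*$ and $\emptyset$.
They agree on $\Tr$: either it is kept, or by (3) it equals $\anT \cup \extT$.
By (1), they agree on $\Div$.
So from now on, whether or not $\Div$ is kept,
\[
\Tr(L) = \Tr(L') \qquad\text{and}\qquad D := \Div(L) = \Div(L')\,.
\]
Because keeping $\Div$ implies keeping $\minD$, properties (1) and (2) also
give the following.
\begin{enumerate}
\item[(F1)] If some trace of $L$ lies outside $D$, then $\minD$ is kept.
\item[(F2)] If some trace of $L$ lies outside $D$ but has a prefix in $D$, then
$\Div$ is kept.
\end{enumerate}

\subsection{Infinite traces and stable failures}

Any remaining difference between $L$ and $L'$ exhibits an $X$ that is not kept.
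We show that the $X$-pair can be used to remove that very difference.

\begin{lemma}\label{L:inf}
Every $w \in \Inf(L') \setminus \Inf(L)$ is obtainable for $L$.
\end{lemma}
\begin{proof}
All prefixes of $w$ are traces of $L$.
By Lemma~\ref{L:schedule}(a), it suffices to find a
$u \in \TI(M) \setminus \TI(N)$ and a safe schedule for $(u,w)$.

Suppose that all but finitely many prefixes of $w$ are in $D$.
Since $L$ and $L'$ differ on $\Inf$, it is not kept, and the $\Inf$-pair has
such a $u$.
Write $w$ until the current prefix and all longer ones are in $D$.
Then interleave $u$ with the rest of $w$.
This is safe, because $r_N = 1 \le r_L$ at first and $r_L = 2$ afterwards.

Otherwise infinitely many prefixes of $w$ lie outside $D$.
By (F1), $\minD$ is kept, so $w \notin \anI(L) = \anI(L')$, and $w$ has a
prefix in $D$.
By (F2), $\Div$ is kept, so $w \notin \eanI(L) = \eanI(L')$, and $w$ has
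infinitely many prefixes in $D$.
As $w \in \aenI(L') \setminus \aenI(L)$, $\aenI$ is not kept.
The $\aenI$-pair agrees on $\Tr$ and $\Div$, so it has a
$u \in \Inf(M) \setminus \Inf(N)$ with infinitely many prefixes outside
$\Div(N)$.
Alternately write $w$ up to its next prefix in $D$, and read $u$ up to its next
prefix outside $\Div(N)$.
This is safe, because $r_N \le 1 \le r_L$ while writing and $r_L = 2$ while
reading.
\end{proof}

\begin{lemma}\label{L:fail}
Every $(w,A) \in \Sf(L') \setminus \Sf(L)$ is obtainable for $L$.
\end{lemma}
\begin{proof}
We have $w \in \Tr(L)$.
Let $A_1 = \{ a \in A \mid wa \notin D \}$, so that $(w,A_1) \in \Sf(L')$.
Exactly one row of the following table applies.
\begin{center}
\begin{tabular}{c|l|c|l|c|c}
& position of $w$ & $(w,A_1) \in \Sf(L)$ & $X$ & in $X(L') \setminus X(L)$ &
clause\\
\hline
1 & in $D$ & either & $\Sf$ & $(w,A)$ & (b1)\\
2 & in $\extT(L) \setminus D$ & no & $\snF$ & $(w,A_1)$ & (b1)\\
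3 & in $\extT(L) \setminus D$ & yes & $\nF$ & $(w,A)$ & (b2)\\
4 & outside $\extT(L)$ & no & $\sanF$ & $(w,A_1)$ & (b1)\\
5 & outside $\extT(L)$ & yes & $\anF$ & $(w,A)$ & (b2)
\end{tabular}
\end{center}
The row exhibits a difference between $X(L')$ and $X(L)$, so $X$ is not kept.
By (F2), $\Div$ is kept in rows 2 and 3, and by (F1), $\minD$ is kept in rows 4
and 5.
Hence the $X$-pair differs on the set $X$ itself, say
$(u,B) \in X(M) \setminus X(N)$.
Moreover, the condition on divergence that defines $X$ is the same for $M$
and~$N$.
So $(u,B)$ meets this condition in $N$, and therefore
$(u,B) \in \Sf(M) \setminus \Sf(N)$.

The standard schedule for $(u,w)$ is safe by Lemma~\ref{L:standard}.
Condition (i) holds in rows 1--3 because $w$ has a prefix in $D$, and in rows 4
and 5 because $u$ has none in $\Div(N)$.
Condition (ii) holds in row~1 because $w \in D$, and in the other rows because
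$u \notin \Div(N)$.

Finally, the indicated clause of Lemma~\ref{L:schedule}(b) applies.
In row 1, $r_L(w) = 2$.
In rows 2 and~4, $r_N(ux) \le 1 \le r_L(w)$ for every $x \in B$.
In rows 3 and 5, $u \notin \Div(N)$ and $(w,A_1) \in \Sf(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
By Lemmas~\ref{L:inf} and~\ref{L:fail}, every observation of $L'$ is an
observation of $L$ or is obtainable for $L$.
So Lemma~\ref{L:absorb}(a) gives a $K$ with $L' \le K \cgr L$.
By symmetry, there is a $K'$ with $L \le K' \cgr L'$.
Lemma~\ref{L:absorb}(b) yields $L \cgr L'$.
\end{proof}

\subsection{Finite LTSs}

Theorem~\ref{T:main} is now proved.
Its counterpart for LTSs with finitely many states and
actions~\cite{Val12a,Val13} needs only one more observation.

\begin{theorem}[Valmari]\label{T:finite}
On finite LTSs, the 40 congruences merge into 20.
These are all the congruences implied by $\CFFD$ when only finite LTSs, and
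operators that yield finite LTSs, are admitted.
\end{theorem}
\begin{proof}
By K\"onig's lemma, an infinite word is in $\Inf(L)$ for a finite $L$ if and
only if all its prefixes are traces.
So $\approx_{\Inf}$ merges with $\approx_{\Tr}$, and $\approx_{\aenI}$ with
$\approx_{\Div}$.
The eight finite examples in Section~\ref{S:forty} separate what is left, which
is $1 + 2 \cdot 2 + 2 \cdot 4 + 1 \cdot 7 = 20$ congruences.

For the second claim, repeat the proof of Theorem~\ref{T:main}(b).
Now $\anT$ determines $\anI$, and $\Tr$ determines $\Inf$.
So every word $u$ that we take from a pair is finite, and Lemma~\ref{L:inf} is
vacuous.
The only infinite construction is the join in Lemma~\ref{L:absorb}(a).
We need it only for the transducers of Lemma~\ref{L:schedule} with a fixed $u$,
or $(u,B)$, and varying targets.

Let $S_w$ be the set of states to which $w$ leads in $L$.
Ranks, the conditions (b1) and (b2), and suitably chosen exits depend on the
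written word $w$ only through $S_w$.
Let the joined transducers share $\bot$ and the copy of $L$.
Identify path states that have read the same word and have the same $S_w$, and
identify states $f$ that have the same transitions.
The result $T$ is finite, and $T[M]$ loses no observation.
Every path through path states is still a safe schedule.
So the proof that $T[N] \le L$ still applies, except to executions that follow
an infinite such path.
That path reads finitely many letters, so it writes an infinite word.
By safety, all prefixes of this word are traces of $L$, so it is in $\Inf(L)$.
\end{proof}

\section{Conclusion}\label{S:conclusion}

The classification comes down to the inequality~(\ref{E:rank}) and its
converse, Lemma~\ref{L:schedule}.
A context cannot conceal a divergence of its argument, and this is essentially
the only obstacle to turning one unnoticed observation into another.

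This also explains where the semantic sets come from.
A stable failure may have a divergence at its end, earlier on its trace, or
just after a refused action, and the five kinds of failures record which of
these are excluded.
An infinite trace may have no divergent prefix, finitely many, infinitely many
of both kinds, or only finitely many nondivergent ones, and these patterns give
the four kinds of infinite traces.

\end{document}
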